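# Gap statistics and a dynamical transition in the finite-size relaxation of the spiked spherical model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study analytically the zero-temperature relaxation of the spherical Sherrington–Kirkpatrick model of size $N$ with a Curie–Weiss term of strength $\theta$. Simulations have suggested that the density of the gap between the two largest eigenvalues vanishes with a variable exponent, and that the average excess energy decays with a variable exponent too. We prove that these exponents are $1$ and $3$ for every $N\ge3$ and every $\theta$. In the critical window the relaxation is a function of $tN^{-2/3}$ and $\omega=N^{1/3}(\theta-1)$, and the amplitude of its tail behaves as $\omega^{-1}e^{-4\omega^3/27}$ for large $\omega$. Above the window we compute the lower tail of the gap density and the excess energy, including prefactors, uniformly from large $\omega$ up to fixed $\theta>1$. The averaged relaxation has a continuous dynamical transition at $t_*=N(3\theta-\sqrt{\theta^2+8})/16$.

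## I. Introduction

Mean-field disordered systems are usually solved at infinite size. At finite size, their late dynamics depends on a few low-lying states, and disorder averages may be controlled by rare samples. The spherical Sherrington–Kirkpatrick (SSK) model [1,2] is a natural setting for this question, because its zero-temperature dynamics is an explicit function of the spectrum of a random matrix. Fyodorov, Perret and Schehr [3] argued that the average excess energy crosses over from $t^{-1}$ to $t^{-3}$ at $t\sim N^{2/3}$; see also [4]. Their argument uses the linear vanishing of the density of the first gap, obtained in [5] by scaling considerations.

A Curie–Weiss term adds a rank-one spike to the couplings. Pimenta and Stariolo [6] simulated this model. For $\theta>1$ they fitted the gap density by $f(g)\propto g^a$, with $a\approx 2.1\,N^{1/3}(\theta-1)-4.5$. From this they inferred an energy decay $t^{-(2+a)}$ in the variable $tN^{-1/3}$, and they asked for an analytical treatment of the gap.

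The largest eigenvalue of a spiked matrix separates from the bulk at $\theta=1$ [7]. In the real case, the critical limit was found by Bloemendal and Virág [8] and by Mo [9], and has since been described through Airy–Green functions [10,11]. Large deviation principles are known for the largest eigenvalue [12] and for the first few eigenvalues and eigenvectors [13]. Convergence in law does not control very small gaps uniformly in $N$. Large deviation principles determine neither power laws nor prefactors, and do not reach the critical window. The late dynamics requires all of this information.

In this work we obtain it, with three main results.

1. The gap exponent is $a=1$, and the average energy ultimately decays as $t^{-3}$.
2. In the critical window the time scale is $N^{2/3}$. The dependence on $\omega$ enters the amplitude of the tail, which we evaluate for large $\omega$.
3. Above the window, the gap density and the energy have explicit asymptotic forms, with a dynamical transition at $t_*$.

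Section II defines the model and lists the known results that we use. Section III treats the gap and Section IV the energy. Section V compares the results with the simulations and states what remains open.

## II. The model

Let $W$ be an $N\times N$ matrix from the Gaussian Orthogonal Ensemble (GOE), with density proportional to $e^{-N\operatorname{tr}W^2/4}$. Take $N\ge3$, $\theta\ge0$ and $\mathbf a=N^{-1/2}(1,\dots,1)^T$. We consider two coupling matrices,
$$M=W+\theta\,\mathbf a\mathbf a^T,\qquad M^0=M-\operatorname{diag}M .$$
The second is the one simulated in [6]. Statements refer to $M$ unless $M^0$ is named.

Write $\lambda_1\ge\dots\ge\lambda_N$ for the eigenvalues, and set $g_j=\lambda_1-\lambda_j$, $g=g_2$ and $r_j=N^{2/3}g_j$. The spins follow $\dot S=MS-z(t)S$ on the sphere $S^2=N$. As in [3,6], they start with unit component along each eigenvector. The excess energy per spin is then
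$$\Delta e(t)=\frac12\,\frac{\sum_j g_je^{-2tg_j}}{\sum_j e^{-2tg_j}} .$$
Separating the first two levels gives
$$0\le \Delta e(t)-\frac12\,\frac{g}{e^{2tg}+1}\le\frac12\sum_{j\ge3}g_je^{-2tg_j}\le\frac12\Big(g+\frac1t\Big)e^{-2tg}R,\qquad R=\sum_{j\ge3}e^{-t(\lambda_2-\lambda_j)}. \tag{1}$$

Let $q_j$ be the overlap of the $j$th eigenvector with $\mathbf a$. With respect to $d\lambda$ and the uniform probability measure on the unit sphere, $(\lambda,q)$ has density
$$\frac1{\mathcal Z_N}\prod_{i<j}(\lambda_i-\lambda_j)\,\exp\Big(-\frac N4\sum_j\lambda_j^2+\frac{N\theta}2\sum_j\lambda_jq_j^2-\frac{N\theta^2}4\Big). \tag{2}$$
Here $\mathcal Z_n=(2/N)^{n(n+1)/4}\,2^{n/2}\prod_{j\le n}\Gamma(j/2)$ is Mehta's integral.

Let $\rho$ be the semicircle density on $[-2,2]$. For $z=\zeta+1/\zeta$ with $\zeta>1$, and $z'=\zeta'+1/\zeta'$ likewise,
$$m(z)=\int\frac{\rho\,d\lambda}{z-\lambda}=\frac1\zeta,\qquad U(z)=\int\log(z-\lambda)\,\rho\,d\lambda=\log\zeta+\frac1{2\zeta^2},\qquad \int\frac{\rho\,d\lambda}{(z-\lambda)(z'-\lambda)}=\frac1{\zeta\zeta'-1}. \tag{3}$$
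We denote by $W'$ a principal block of $W$ of size $N-2$, and by $\mu_1>\dots>\mu_{N-2}$ its eigenvalues. The following known results will be used.

**(K1) Counting.** Let $\mathcal N(\lambda)$ count the eigenvalues above $\lambda$. Put $\bar{\mathcal N}(\lambda)=N\int_\lambda^\infty\rho$ and $\ell(\lambda)=\log\big(e+N(2-\lambda)_+^{3/2}\big)$. For every $p<\infty$, the matrix $W$ satisfies
$$\|\mathcal N(\lambda)-\bar{\mathcal N}(\lambda)\|_{L^p}\le C_p\,\ell(\lambda).$$
Indeed, for the unitary ensemble the mean is $\bar{\mathcal N}+O(1)$ [14]. The variance is $O(\ell)$ by [15, Lemma 2.3], using reflection for $\lambda<0$ and the bound by the mean at the edge. The count is a sum of independent Bernoulli variables, which gives the higher moments. The unitary spectrum has the law of every second point in the union of independent GOE spectra of sizes $N$ and $N+1$ [16]. This transfers the bound to $W$, as in [17]. By interlacing it also holds for $W'$, and for $M$ uniformly in $\theta$.

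**(K2) Tails.** For all $s>0$, $\mathbb P(N^{2/3}|\lambda_1(W)-2|>s)\le Ce^{-cs^{3/2}}$. This is [18], supplemented by Gaussian concentration when $s\gtrsim N^{2/3}$.

**(K3) Edge limit** [8, Theorem 1.5]. Suppose $N^{1/3}(\theta-1)\to\omega\in[-\infty,\infty)$. Then the variables $N^{2/3}(2-\lambda_j)$ converge jointly in law to $\Lambda_{j-1}$. Here $\Lambda_0<\Lambda_1<\dots\to\infty$ are the eigenvalues of $-\partial_x^2+x+2B'_x$ on the half-line, where $B'$ is white noise. The boundary condition is $\psi'(0)=-\omega\psi(0)$, or Dirichlet if $\omega=-\infty$.

**(K4) Monotonicity and concavity.** The ordered GOE eigenvalue density is log-supermodular. Hence, by Holley's inequality [19], reweighting by $\prod_j\psi(\mu_j)\chi(\mu_j)$ gives a stochastically smaller law than reweighting by $\prod_j\psi(\mu_j)$, whenever $\chi\ge0$ is nonincreasing. The density is also log-concave, and marginals of log-concave functions are log-concave [20]. Ref. [21] develops this second property for log-gases.

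## III. Statistics of the two largest eigenvalues and of the gap

### A. Joint density of $\lambda_1$ and $\lambda_2$

For $x\ge y$, define
$$\mathcal D(x,y)=\mathbb E\prod_j(x-\mu_j)^{1/2}(y-\mu_j)\,\mathbf 1_{\mu_j<y},$$
and let $\nu_{x,y}$ be the law of $\mu$ reweighted by this product. Put
$$H(x,y)=C_N\,e^{-N(x^2+y^2)/4+N\theta x/2}\,\mathcal D(x,y),\qquad C_N=\frac{e^{-N\theta^2/4}\,\theta^{1-N/2}(N/2)^{(N+1)/2}}{2\,\Gamma((N-1)/2)} .$$
By (K4), $H$ is log-concave. With independent standard Gaussians $\xi_j$ and the modified Bessel function $I_0$, set
$$T=\frac{N\theta}2-\frac12\sum_j\frac{\xi_j^2}{x-\mu_j},\qquad k(s)=e^{-s/2}I_0(s/2)\le1 .$$

**Proposition 1.** *For $\theta>0$, the density of $(\lambda_1,\lambda_2)$ at $x=y+g$ is*
$$p(x,y)=g\,H(x,y)\,\mathbb E_{\nu_{x,y}}\big[k(gT)\mathbf 1_{T>0}\big]. \tag{4}$$
*Given $(x,y)$, the other eigenvalues have the law $\nu_{x,y}$ reweighted by $k(gT)\mathbf 1_{T>0}$, with the $\xi_j$ integrated out.*

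*Proof.* This is a real form of the rank-one spherical integral used in [1,9]. Put $A=N\theta/2$ and $s_j=Aq_j^2$. The $q_j^2$ have a Dirichlet law, so the average of $e^{\sum\lambda_js_j}$ over the sphere is
$$\frac{\Gamma(N/2)\,e^{Ax}}{A^{N/2-1}}\int\delta\Big(A-\sum_js_j\Big)\prod_j\frac{e^{-(x-\lambda_j)s_j}}{\sqrt{\pi s_j}}\,ds_j .$$
For $j\ge3$, the $j$th factor is $(x-\lambda_j)^{-1/2}$ times the density of $\xi_j^2/[2(x-\lambda_j)]$. The first two factors give
$$\int_0^T\frac{e^{-gs}\,ds}{\pi\sqrt{s(T-s)}}=k(gT).$$
Insert this in (2) and use $\mathcal Z_{N-2}/\mathcal Z_N=(N/2)^{N-1/2}/[2\Gamma(N/2)\Gamma((N-1)/2)]$. ∎

### B. Small gaps at fixed size

**Theorem 1.** *For every $N\ge3$ and $\theta\ge0$, there is $b_N(\theta)\in(0,\infty)$ such that, as $\gamma\to0$,*
$$\mathbb P(g<\gamma)\sim\tfrac12\,b_N(\theta)\gamma^2,\qquad \mathbb P(g_3<\gamma)=O(\gamma^{5/2}).$$
*The same holds for $M^0$, with a constant $b_N^0(\theta)\in(0,\infty)$.*

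*Proof.* For $M^0$, let $\mathcal V$ be the space of symmetric matrices with zero diagonal. For $M$, subtract the scalar part and let $\mathcal V$ be the space of traceless symmetric matrices. In both cases we have a nondegenerate Gaussian law on $\mathcal V$, and $d=\dim\mathcal V\ge3$.

Take $A\in\mathcal V\setminus\{0\}$ whose top eigenspace $E$ has dimension $n\ge2$. For $B$ near $A$, the top $n$ eigenvalues are those of a smooth symmetric $n\times n$ matrix $h(B)$. The differential of $h$ at $A$ is compression to $E$.

We claim that the traceless part of $h$ is a submersion at $A$. Otherwise some traceless $Q\ne0$ supported on $E$ would be orthogonal to $\mathcal V$. For $M$ this is impossible. For $M^0$ it makes $Q$ diagonal, so $E$ contains a coordinate vector and $\lambda_1(A)=A_{ii}=0$. Since $\operatorname{tr}A=0$, this forces $A=0$, a contradiction.

The traceless part of $h$ can therefore be used as part of a local coordinate system. Weyl's integration formula for $h$ contains a Vandermonde factor. Locally, the measure of $\{g<\gamma\}$ divided by $\gamma^2$ is thus bounded and converges, and the measure of $\{g_3<\gamma\}$ is $O(\gamma^5)$.

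By compactness and homogeneity, in a shell $\|B\|\asymp K$ these two sets have volumes at most $CK^d(\gamma/K)^2$ and $CK^d(\gamma/K)^{5/2}$. Since $d>5/2$, both bounds are summable over dyadic shells against the Gaussian density. A partition of unity and dominated convergence give the asymptotics.

The limit is positive because $\mathcal V$ contains a matrix whose top eigenvalue is exactly double. An example is the $3\times3$ block with off-diagonal entries $-1$, completed by zeros. ∎

A law $f(g)\propto g^a$ can therefore hold as $g\to0$ only for $a=1$.

### C. Sub-critical and critical regimes

To control the limit $N\to\infty$ we need two lemmas. The first limits the clustering of three levels.

**Lemma 1.** *Let $\Sigma_p=\sum_{j\ge3}r_j^{-p}$. If $p>3/2$, $q\ge1$ and $pq<3$, then $\mathbb E\Sigma_p^q$ is bounded uniformly in $N$ and $\theta$.*

*Proof.* Put $\delta_0=N^{-2/3}$ and condition on $\lambda_2,\dots,\lambda_N$. By (2), $r=r_2$ has density proportional to $r(r+d)\psi(r)$, where $r_3=r+d$ and $d\ge0$. The spherical integral increases with $\lambda_1$. Hence $(\log\psi)'\ge-V$ on $[0,1]$, where
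$$V=1+\delta_0\Big[\frac{Nz}2-\sum_{j\ge4}\frac1{z-\lambda_j}\Big]_+,\qquad z=\max(\lambda_2,2)+\delta_0 .$$
Writing the sum through $\mathcal N$, the bracket is at most
$$\frac N2\sqrt{z^2-4}+\int_{-\infty}^2\frac{|\mathcal N-\bar{\mathcal N}|+3}{(2+\delta_0-\lambda)^2}\,d\lambda .$$
Since $\lambda_2\le\lambda_1(W)$, (K1) and (K2) bound all moments of $V$.

For $r\le r'\le1/V$ we have $\psi(r)\le e\,\psi(r')$. Comparing with $r'\in[1/(2V),1/V]$ bounds the conditional density on $r\le1/(2V)$ by $CV^3r(r+d)$. For $1\le s<3$, it follows that
$$\mathbb E\,r_3^{-s}\le\mathbb E\Big[(2V)^s+CV^3\int_0^{1/(2V)}r^{2-s}dr\Big]\le C_s .$$

Finally, put $A=N^{2/3}(2-\lambda_1)_+$. Then
$$\Sigma_p\le C(1+r_3^{-p})\sum_j(1+r_j)^{-p}\le C(1+r_3^{-p})(1+A)^p\int_0^\infty\frac{\mathcal N(2-s\delta_0)}{(1+s)^{p+1}}\,ds .$$
The last two factors have bounded moments of all orders, by (K1), (K2) and $\lambda_1\ge\lambda_1(W)$. Hölder's inequality completes the proof. ∎

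The second lemma removes the diagonal.

**Lemma 2.** *Let $\varphi$ be a convex, orthogonally invariant function of a symmetric matrix, $1$-Lipschitz in operator norm. Then*
$$0\le\mathbb E\varphi(M)-\mathbb E\varphi\big(M^0+\tfrac\theta NI\big)\le C/N .$$

*Proof.* The difference of the two matrices is $D=\operatorname{diag}W$, which is centered and independent of $M^0$. Jensen's inequality gives the lower bound. Convexity gives the upper bound $\sum_i\mathbb E W_{ii}P_{ii}$, where $P=\nabla\varphi(M)$ has trace norm at most $1$.

The law of $(W,P)$ is invariant under rotations fixing $\mathbf a$. Thus $\mathbb EW_{ii}P_{ii}=\mathbb E(\mathbf w^TW\mathbf w)(\mathbf w^TP\mathbf w)$, where
$$\mathbf w=N^{-1/2}\mathbf a+(1-1/N)^{1/2}\boldsymbol\sigma$$
and $\boldsymbol\sigma$ is independent and uniform on the unit sphere of $\mathbf a^\perp$. For symmetric $A,B$ on $\mathbf a^\perp$,
$$\mathbb E\,\boldsymbol\sigma^TA\boldsymbol\sigma=\frac{\operatorname{tr}A}{N-1},\qquad \mathbb E(\boldsymbol\sigma^TA\boldsymbol\sigma)(\boldsymbol\sigma^TB\boldsymbol\sigma)=\frac{\operatorname{tr}A\operatorname{tr}B+2\operatorname{tr}AB}{N^2-1},$$
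and odd moments vanish. Expanding gives $|\mathbb EW_{ii}P_{ii}|\le CN^{-2}\,\mathbb E(\|W\|+|\operatorname{tr}W|)\le CN^{-2}$. ∎

**Theorem 2.** *Let $N^{1/3}(\theta-1)\to\omega\in[-\infty,\infty)$. The limit*
$$b(\omega)=\lim_{N\to\infty}N^{-4/3}b_N(\theta)$$
*exists and lies in $(0,\infty)$. For both $M$ and $M^0$, $N^{2/3}g$ converges in law to $\Lambda_1-\Lambda_0$, and*
$$\mathbb P(\Lambda_1-\Lambda_0<r)\sim\tfrac12\,b(\omega)r^2\qquad(r\to0). \tag{5}$$

*Proof.* Condition on $\lambda_1+\lambda_2$, on $q_1^2+q_2^2$, and on $(\lambda_j,q_j)_{j\ge3}$. Call this information $\mathcal F$. Integrate (2) over the angle of $(q_1,q_2)$. The conditional density of $r_2$ is then $Z^{-1}rI_0(\kappa r)\beta(r)$, where
$$\kappa=\tfrac14N^{1/3}\theta(q_1^2+q_2^2),\qquad \beta(r)=e^{-N^{-1/3}r^2/8}\prod_{j\ge3}\Big(1-\frac{r^2}{d_j^2}\Big)_+,$$
and $d_j=N^{2/3}(\lambda_1+\lambda_2-2\lambda_j)\in[r_j,2r_j]$.

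Put $\Sigma=1+\sum_{j\ge3}d_j^{-2}$. Then $1-\Sigma r^2\le\beta(r)\le1$, so $Z\ge\int_0^\infty r\beta\,dr\ge1/(4\Sigma)$. Removing the increasing factor $I_0(\kappa r)$ can only make $r_2$ stochastically smaller. Therefore
$$\frac{1-\Sigma r^2}{2Z}\le\frac{\mathbb P(r_2<r\mid\mathcal F)}{r^2}\le\min\Big\{\frac{I_0(\kappa r)}{2Z},\,2\Sigma\Big\}. \tag{6}$$

By Lemma 1, $\Sigma\le1+\Sigma_2$ is uniformly integrable. The variable $\kappa$ is tight. Indeed, raising $\theta$ by $N^{-1/3}$ raises $\lambda_1+\lambda_2$ by at least $N^{-1/3}(q_1^2+q_2^2)$, and (K3) applies at both values of $\theta$. It follows from (6) that
$$\lim_{r\to0}\ \sup_N\big|r^{-2}\,\mathbb P(r_2<r)-\tfrac12\mathbb EZ^{-1}\big|=0,\qquad \mathbb EZ^{-1}=N^{-4/3}b_N(\theta)\le C .$$
Together with (K3), this proves that $b(\omega)$ exists and satisfies (5). It is positive because $Z\le\frac12d_3^2I_0(\kappa d_3)$ is tight.

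For $M^0$, apply Lemma 2 to $F\big(N^{2/3}(\lambda_1-2),N^{2/3}(\lambda_1+\lambda_2-4)\big)$, with $F$ convex, nondecreasing and Lipschitz. The two expectations differ by $O(N^{-1/3})$. Every smooth compactly supported function is a difference of two such $F$, so the limit laws agree. ∎

### D. Super-critical regime

Fix $\theta_0>1$. For $1<\theta\le\theta_0$, put
$$\epsilon=\theta-1,\qquad L=N\epsilon^3,\qquad \bar g=\theta+\theta^{-1}-2 .$$
From now on, $A\simeq B$ means that $A/B\to1$ as $L\to\infty$, uniformly in $N$, $\theta$ and the stated range of the other variables. No relation between $L$ and $N$ is assumed.

Write $x=u+1/u$ and $y=v+1/v$, with $u\ge v>1$. Use the scaled coordinates $(\hat x,\hat y)=(x-2,y-2)/\epsilon^2$.

**Lemma 3.** *On compact subsets of $\{\hat x\ge\hat y>0\}$, with $T_0=\frac N2(\theta-1/u)$,*
$$\mathcal D(x,y)\simeq\frac{e^{N[U(x)/2+U(y)]}}{(uv-1)\sqrt{v^2-1}},\qquad \mathbb E_{\nu_{x,y}}\big[k(gT)\mathbf 1_{T>0}\big]\simeq k(gT_0).$$

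*Proof.* We interpolate and use the loop equation, following Johansson's method [22]. The estimates needed near the edge come from (K4).

*Step 1: comparison.* Put $\delta=y-2$ and $w=2+\delta/2$. For $0\le s\le1$, let $P_s$ be the law of $\mu$ reweighted by
$$\prod_j\big[(x-\mu_j)^{1/2}(y-\mu_j)\big]^s\,\mathbf 1_{\mu_j<w},$$
and let $Z_s(w)$ be the normalization. By (K4), both $P_s$ and $\nu_{x,y}$ lie stochastically below the law of $W'$. By (K2), $Z_0(w)$ and $Z_1(w)/\mathcal D$ are therefore $1+O(e^{-cL})$.

There is also a lower comparison. Given that the two top eigenvalues of $W$ are $x',y'<w$, the others have the law of $\mu$ reweighted by $\prod_j(x'-\mu_j)(y'-\mu_j)\mathbf 1_{\mu_j<y'}$. The ratio of this one-body weight to that of $P_s$ is nonincreasing. Thus $P_s$ lies above the law of $(\lambda_j(W))_{j\ge3}$ conditioned on $\lambda_1(W)<w$, an event of probability at least $1/2$.

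Apply the two comparisons to the positive and negative parts of $\mathcal N-\bar{\mathcal N}$. With (K1), they give, whenever $h(-\infty)=0$,
$$\Big\|\sum_jh(\mu_j)-N\int h\rho\Big\|_{L^2(P_s)}\le C\int_{-\infty}^w|h'(\lambda)|\,\ell(\lambda)\,d\lambda . \tag{7}$$
Moreover, $\log Z_s$ is concave in the position of the wall, and $Z_s(2+\delta/4)\ge Z_s(w)/2$. Hence $0\le\partial_w\log Z_s\le C/\delta$.

*Step 2: loop equation.* Let $z=\zeta+1/\zeta\ge y$ and $S(z)=\sum_j(z-\mu_j)^{-1}$. Integration by parts with the vector field $\big((z-\mu_j)^{-1}\big)_j$ gives
$$\mathbb E_s\Big[S^2-NzS+N(N-2)+\sum_j\frac1{z-\mu_j}\Big(\frac1{z-\mu_j}-\frac s{x-\mu_j}-\frac{2s}{y-\mu_j}\Big)\Big]=\frac{2\,\partial_w\log Z_s}{z-w}.$$
With $X=S-Nm$, the first three terms equal $X^2-N\sqrt{z^2-4}\,X-2N$.

Put $d=z-2$ and $\ell_d=\log(e+Nd^{3/2})$. By (7), $\mathbb E_sX^2\le C\ell_d^2/d^2$. Also by (7), each sum over $j$ can be replaced by its semicircle integral with error $O(\ell_d/(d\delta))$. Using (3),
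$$\sqrt{z^2-4}\;\mathbb E_sX=-2+\frac1{\zeta^2-1}-\frac s{u\zeta-1}-\frac{2s}{v\zeta-1}+O\Big(\frac{\ell_d^2}{Nd\,\delta}\Big).$$

*Step 3: integration.* The function $Y(z)=\sum_j\log(z-\mu_j)-NU(z)+2\log\zeta$ vanishes at infinity, and $Y'=X+2/\sqrt{z^2-4}$. Since $dz/\sqrt{z^2-4}=d\zeta/\zeta$, integration gives
$$\mathbb E_sY(z)=\tfrac12\log\Big(1-\frac1{\zeta^2}\Big)-s\log\Big(1-\frac1{u\zeta}\Big)-2s\log\Big(1-\frac1{v\zeta}\Big)+O\Big(\frac{\log^2L}L\Big).$$
On the other hand,
$$\partial_s\log Z_s=\mathbb E_s\big[\tfrac12Y(x)+Y(y)\big]+N\big[\tfrac12U(x)+U(y)\big]-\log(uv^2).$$
Integrating over $s\in[0,1]$ proves the first formula.

*Step 4: concentration of $T$.* Under $P_1$, (7) gives $\mathbb E(T-T_0)^2\le CN/\epsilon$, while $T_0\ge N\epsilon/2$. By Chebyshev's inequality and Step 1, $|T/T_0-1|\le L^{-1/8}$ outside an event of $\nu_{x,y}$-probability $O(L^{-3/4})$. Now $k\le1$, $|sk'(s)|\le Ck(s)$ and $k(gT_0)\ge cL^{-1/2}$. The second formula follows. ∎

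Define
$$\Phi_1=\frac{(u-\theta)^2}4+\frac12\Big(1-\frac\theta u+\log\frac\theta u\Big),\qquad \Phi_2=\frac{v^2-v^{-2}}4-\log v .$$
As functions of $x$ and $y$ respectively, their derivatives are
$$\Phi_1'=\frac{u-\theta}2,\quad \Phi_2'=\frac{v-v^{-1}}2,\quad \Phi_1''=\frac{u^2}{2(u^2-1)},\quad \Phi_2''=\frac{v^2+1}{2(v^2-1)}. \tag{8}$$
For $0\le g\le\bar g$, let $\Phi(g)$ be the minimum of $\Phi_1+\Phi_2$ subject to $x-y=g$. The minimizer satisfies
$$u+v-v^{-1}=\theta . \tag{9}$$
At $g=0$ we have $u=v=u_*$ and $N\Phi'(0)=-2t_*$, where
$$u_*=\frac{\theta+\sqrt{\theta^2+8}}4,\qquad t_*=\frac N4(\theta-u_*)=\frac N{16}\Big(3\theta-\sqrt{\theta^2+8}\Big).$$
The rate $\Phi_1+\Phi_2$ is contained in the large deviation principle of [13]. The next theorem supplies the prefactors and extends the range of validity down to the critical window.

**Theorem 3.** *Fix $\eta>0$ and $K<\infty$. On compact subsets of $\{\hat x\ge\hat y>0\}$,*
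$$p(x,y)\simeq\frac{N^{3/2}\theta}{8\sqrt\pi}\,\frac{g\,k(gT_0)}{(uv-1)\sqrt{v^2-1}}\,e^{-N(\Phi_1+\Phi_2)}. \tag{10}$$
*For $0<g\le(1-\eta)\bar g$, with $(u,v)$ determined by $x-y=g$ and (9), the gap density is*
$$f(g)\simeq\frac{N\theta}4\,\frac{g\,k(gT_0)}{uv-1}\sqrt{\frac{u^2-1}{2u^2v^2-v^2-1}}\;e^{-N\Phi(g)}. \tag{11}$$
*In particular, for $g\le K/t_*$,*
$$f(g)\simeq b_N(\theta)\,g\,I_0(2t_*g),\qquad b_N(\theta)\simeq\frac{N\theta\,e^{-N\Phi(0)}}{4(u_*^2-1)\sqrt{2u_*^2+1}}. \tag{12}$$
*The critical amplitude satisfies*
$$b(\omega)\sim\frac{\sqrt3}{8\,\omega}\,e^{-4\omega^3/27}\qquad(\omega\to\infty). \tag{13}$$

*Proof.* Stirling's formula gives
$$C_N\simeq\frac{N^{3/2}\theta}{8\sqrt\pi}\,e^{N(1/2-\theta^2/4-\frac12\log\theta)} .$$
Then (10) follows from (4) and Lemma 3.

In scaled coordinates, (8) shows that $N(\Phi_1+\Phi_2)$ is $L$ times a function that is uniformly smooth and uniformly strictly convex on compact sets. For $g\le(1-\eta)\bar g$, the minimizer $\hat y_g$ stays in a compact subset of $(0,\infty)$. Near $\hat y_g$, Laplace's method applies to (10).

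Outside a small fixed neighborhood of $\hat y_g$, log-concavity bounds $H$ by its value at $\hat y_g$ times $e^{-cL|\hat y-\hat y_g|}$. There we use $p\le gH$, which loses at most a factor $CL^{1/2}$. This region is negligible. The Gaussian integral contributes $\sqrt{2\pi/[N(\Phi_1''+\Phi_2'')]}$, which gives (11).

For $g\le K/t_*$, we have $N\Phi(g)=N\Phi(0)-2t_*g+O(1/L)$ and $T_0\simeq4t_*$. Since $k(4t_*g)e^{2t_*g}=I_0(2t_*g)$, we obtain (12).

As $\epsilon\to0$, $u_*=1+\epsilon/3+O(\epsilon^2)$ and $\Phi(0)=4\epsilon^3/27+O(\epsilon^4)$. Because (12) is uniform, we may let $N\to\infty$ at fixed $\omega$ and then $\omega\to\infty$. This gives (13). ∎

Note that $u_*>1$. When the gap closes, the second eigenvalue leaves the bulk and meets the outlier.

## IV. Decay of the average excess energy

### A. Fixed size and the critical window

**Theorem 4.** *(i) For every $N\ge3$ and $\theta\ge0$,*
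$$\mathbb E\Delta e(t)\sim\frac{3\zeta(3)}{32}\,\frac{b_N(\theta)}{t^3}\qquad(t\to\infty),$$
*where $\zeta(3)=\sum n^{-3}$. The same holds for $M^0$, with $b_N^0(\theta)$.*

*(ii) Let $N^{1/3}(\theta-1)\to\omega\in[-\infty,\infty)$. For both $M$ and $M^0$, and every $\tau>0$,*
$$N^{2/3}\,\mathbb E\Delta e(\tau N^{2/3})\to\mathcal E_\omega(\tau)=-\frac14\frac d{d\tau}\,\mathbb E\log\sum_{j\ge0}e^{-2\tau(\Lambda_j-\Lambda_0)} .$$
*Moreover, $\mathcal E_\omega(\tau)\sim\frac{3\zeta(3)}{32}\,b(\omega)\,\tau^{-3}$ as $\tau\to\infty$.*

*Proof.* (i) By Theorem 1, the sum over $j\ge3$ in (1) has mean $O(t^{-7/2})$. Integration by parts and dominated convergence show that the mean of the two-level term is asymptotic to
$$\frac{b_N}2\int_0^\infty\frac{g^2\,dg}{e^{2tg}+1}=\frac{3\zeta(3)}{32}\,\frac{b_N}{t^3}.$$

(ii) The function $G_N(\tau)=\mathbb E\log\sum_je^{-2\tau r_j}$ is convex, and $G_N'(\tau)=-4N^{2/3}\mathbb E\Delta e(\tau N^{2/3})$. For $n\ge3$,
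$$\sum_{j>n}e^{-2\tau r_j}\le C_\tau\,\Sigma_2/r_n,\qquad \sum_je^{-2\tau r_j}\le2+C_\tau\Sigma_2 .$$
Lemma 1 and (K3) therefore show that $G_N$ converges to the expectation in the statement. This limit is finite, convex and differentiable, so the derivatives converge too.

For $M^0$, apply Lemma 2 to $\lambda_1$ and to $(2t)^{-1}\log\operatorname{tr}e^{2tM}$. It shows that $G_N$ changes by $O(\tau N^{-1/3})$, so the same conclusion holds.

Finally, (1) and Lemma 1 with $p=5/2$ give, for $M$ and uniformly in $N$ and $\theta$,
$$\Big|N^{2/3}\mathbb E\Delta e(\tau N^{2/3})-\frac12\,\mathbb E\frac{r_2}{e^{2\tau r_2}+1}\Big|\le C\tau^{-7/2}.$$
Let $N\to\infty$ and use (5) as in part (i). ∎

The case $\theta=0$ proves the $t^{-3}$ law predicted in [3]. The two-level denominator must be kept when averaging, since gaps of order $1/t$ dominate. Replacing $\Delta e$ by $\frac12ge^{-2tg}$ would miss the factor $\frac34\zeta(3)$.

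### B. Super-critical regime

Define
$$\Psi(s)=\min_{0\le g\le\bar g}\,[\Phi(g)+2sg].$$
By (8) and (9), for $s<t_*/N$ the minimizer has
$$u=\theta-4s,\qquad v=2s+\sqrt{1+4s^2},\qquad g(s)=u+u^{-1}-v-v^{-1}. \tag{14}$$
For $s\ge t_*/N$ the minimizer is $g=0$. Thus $\Psi'(s)=2g(s)$ decreases to zero at $s=t_*/N$, and $\Psi$ is constant afterwards. Its second derivative jumps at that point.

**Theorem 5.** *Fix $0<\eta<1/2$.*

*(i) There is $\eta'>0$ such that, for all $t\ge\eta t_*$,*
$$\mathbb E\Delta e(t)\simeq\frac12\int_0^{(1-\eta')\bar g}\frac{g\,f(g)}{e^{2tg}+1}\,dg, \tag{15}$$
*with $f$ given by (11).*

*(ii) For $\eta t_*\le t\le(1-\eta)t_*$, with $u,v,g$ given by (14) at $s=t/N$,*
$$\mathbb E\Delta e(t)\simeq\frac{\theta\,g^{3/2}}{2\sqrt2\,u\,(uv-1)}\sqrt{\frac{u^2-1}{(\theta-u^{-1})(v^2+1)}}\;e^{-N\Psi(t/N)}. \tag{16}$$

*(iii) For all $t\ge(1+\eta)t_*$, with $b_N(\theta)$ given by (12),*
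$$\mathbb E\Delta e(t)\simeq\frac{b_N(\theta)}{16}\sum_{n\ge1}(-1)^{n-1}\frac{2n^2t^2+t_*^2}{(n^2t^2-t_*^2)^{5/2}}. \tag{17}$$

*(iv) For fixed $\theta>1$ and $s>0$, both $M$ and $M^0$ satisfy $-N^{-1}\log\mathbb E\Delta e(Ns)\to\Psi(s)$.*

*Proof.* (i) We first estimate the remainder $R$ in (1). Proposition 1 and (K4) give
$$p(x,y)\,\mathbb E[R\mid x,y]\le gH\,\mathbb E_{\nu_{x,y}}R,\qquad \mathbb E_{\nu_{x,y}}R\le\int_0^\infty te^{-tr}\,\mathbb E\mathcal N_{W'}(y-r)\,dr .$$
Here $t\ge cN\epsilon\gg N^{2/3}$. By (K1), the last integral is at most $C(1+L|\hat y|^{3/2})$ for every $y$. If $\hat y$ is positive and bounded away from zero, (K1), (K2) and the Cauchy–Schwarz inequality improve this to $Ce^{-cL}$.

Put $t_0=\eta t_*$ and $g_0=g(t_0/N)$. Choose $\eta'$ so that $(1-\eta')\bar g$ is the midpoint of $g_0$ and $\bar g$.

Consider first $g>(1-\eta')\bar g$. Take a small fixed disc, in scaled coordinates, around the point (14) with $s=t_0/N$. Outside this disc, Lemma 3 and log-concavity bound $He^{-2t_0g}$ by its central value times $e^{-cL\,\mathrm{dist}}$, where dist is the distance to the center. The remaining factor $e^{-2(t-t_0)g}$ is no larger on $\{g>(1-\eta')\bar g\}$ than on the disc. The full contribution of this region, including $R$, is therefore $O(e^{-cL})$ times the contribution of the disc to (15).

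Now take $g\le(1-\eta')\bar g$. The estimates in the proof of Theorem 3 give
$$g\int H\,\mathbb E_{\nu_{x,y}}R\,dy\le Ce^{-cL}f(g).$$
By (12), $f(g)/g$ is comparable to $b_N$ for $g\le2/t$. Hence the integral of $f(g)(g+1/t)e^{-2tg}$ over this range is at most a constant times (15). The remainder in (1) is negligible, which proves (i).

(ii) Apply Laplace's method to (15). The minimum is interior, and $tg\asymp L$ there. Use $\Phi''=\Phi_1''\Phi_2''/(\Phi_1''+\Phi_2'')$ and $k(s)\sim(\pi s)^{-1/2}$ as $s\to\infty$. This gives (16).

(iii) Equation (11) and convexity of $\Phi$ give $f(g)\le Cb_N\,g\,e^{2t_*g}$ on the range of integration. By (12) and dominated convergence in the variable $tg$,
$$\mathbb E\Delta e(t)\simeq\frac{b_N}2\int_0^\infty\frac{g^2I_0(2t_*g)}{e^{2tg}+1}\,dg .$$
Expand the denominator and use
$$\int_0^\infty g^2e^{-pg}I_0(\kappa g)\,dg=\frac{2p^2+\kappa^2}{(p^2-\kappa^2)^{5/2}} .$$
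This gives (17).

(iv) Let $J\subset[0,\bar g)$ be a nondegenerate closed interval, and let $J^\gamma$ be its $2\gamma$-neighborhood. By (11), $N^{-1}\log\mathbb P(g(M)\in J)\to-\min_J\Phi$. For fixed $\gamma>0$ and $K$, and large $N$,
$$\mathbb P(g(M^0)\in J)\le2\,\mathbb P(g(M)\in J^\gamma),\qquad \mathbb P(g(M)\in J,\ \|M\|\le K)\le2\,\mathbb P(g(M^0)\in J^\gamma).$$
The first inequality holds because $\operatorname{diag}M$ is independent of $M^0$ and tends to zero in norm.

For the second, condition on the orbit of $M$ under rotations fixing $\mathbf a$. Each $M_{ii}$ then has the law of $\mathbf w^TM\mathbf w$, with $\mathbf w$ as in Lemma 2. By concentration on the sphere, all the $M_{ii}$ lie within $\gamma$ of their common mean with probability at least $1/2$. A scalar shift does not change the gap.

Since $\mathbb P(\|M\|>K)\le e^{-cNK^2}$ for large $K$, and $\Phi$ is continuous, $g(M^0)$ has the same rate function as $g(M)$ on $[0,\bar g)$. Finally, (1) gives
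$$\tfrac14ge^{-2tg}\le\Delta e\le\tfrac N2(g+1/t)e^{-2tg}.$$
Split $[0,\bar g-\gamma]$ into small intervals, bound the probability of larger gaps by $1$, and let $\gamma\to0$. This gives (iv). ∎

Letting $N\to\infty$ at fixed $\omega$ in these uniform estimates determines the critical scaling function for large $\omega$. By Theorem 4, this function also describes the zero-diagonal model.

**Corollary.** *As $\omega\to\infty$, uniformly for $\eta\omega\le\tau\le(\frac16-\eta)\omega$,*
$$\mathcal E_\omega(\tau)\sim\tfrac14(\omega-6\tau)^{3/2}(\omega-4\tau)^{1/2}\,e^{-2\omega^2\tau+8\omega\tau^2-8\tau^3}.$$
*Uniformly for $\tau\ge(\frac16+\eta)\omega$,*
$$\mathcal E_\omega(\tau)\sim\frac{\sqrt3\,e^{-4\omega^3/27}}{128\,\omega}\sum_{n\ge1}(-1)^{n-1}\frac{2n^2\tau^2+\omega^2/36}{(n^2\tau^2-\omega^2/36)^{5/2}} .$$

## V. Discussion and conclusions

Above the critical window, the average energy is dominated by atypical samples. Before $t_*$, the dominant samples have an outlier displaced toward the bulk and a second eigenvalue displaced toward the outlier. Their separation, given by (14), shrinks with time and vanishes at $t_*$. The exponential decay then stops, and nearly degenerate samples produce the algebraic law (17). Equation (15) also covers the crossover.

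These results change the interpretation of the fits in [6]. The logarithmic slope of the form (12) is
$$1+2t_*g\,\frac{I_1(2t_*g)}{I_0(2t_*g)},$$
which starts at $1$ and increases with $g$. A fit over a finite range therefore returns an effective exponent. By Theorem 2, fits over a fixed range of $N^{2/3}g$ depend asymptotically only on $\omega$, which accounts for the observed collapse in that variable. For large $\omega$, gaps below $1/t_*$ have probability of order $\omega^{-3}e^{-4\omega^3/27}$. This is already about $10^{-10}$ at $\omega=5$, so direct sampling is not expected to reveal the final exponents. The critical time scale is $N^{2/3}$, rather than the $N^{1/3}$ proposed in [6].

Some questions remain open. We have no closed form for $b(\omega)$ at finite $\omega$. For the zero-diagonal matrix we have proved the exponents, the full critical scaling limit and the super-critical rate $\Psi$. The prefactors at fixed $\theta>1$ are established only for $M$. Other initial conditions and positive temperature have not been treated.
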